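\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title{Radial functions and the loss of compactness in Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E30, 46B50}
\keywords{Sobolev embeddings, concentration-compactness, profile decomposition, rearrangement-invariant spaces, radial symmetry}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be rearrangement-invariant function spaces on $\rn$. We determine when the unit ball of a Sobolev space built upon $X$ can be approximated in $Y$, uniformly and with any accuracy, by sums of a fixed number of translates of radial functions from the same ball. In this situation, translations and radial functions account for the entire loss of compactness of the embedding. The necessary and sufficient condition is one-dimensional. The order is arbitrary, both homogeneous and inhomogeneous Sobolev spaces are covered, and nothing further is assumed about $X$ and $Y$. We deduce that the profile decomposition by translations holds exactly when the embedding of radial functions is compact. We also obtain decompositions for Orlicz--Sobolev embeddings without growth restrictions, for embeddings into $L^\infty$, and for the limiting embedding of $W^{m,n/m}(\rn)$ for all $m<n$.
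\end{abstract}

\maketitle

\section{Introduction}

A bounded sequence in $W^{1,p}(\rn)$, $1<p<n$, may fail to have a subsequence converging in $L^q(\rn)$ for three reasons: its mass may drift to infinity, spread out, or concentrate. Strauss \cite{St} and Lions \cite{L82} discovered that radial symmetry removes the first of them, so that radial functions are compactly embedded in $L^q(\rn)$ for $p<q<np/(n-p)$. Mihula \cite{M} recently extended this theorem to all rearrangement-invariant (r.i.) spaces $X$, $Y$ and all orders $m$. He proved that the embedding of the radial subspace
\begin{equation}\label{radial}
W^m_RX(\rn)\hookrightarrow Y(\rn)
\end{equation}
is compact precisely when
\begin{equation}\label{T}
\lim_{a\to\infty}\tau(a)=0,\qquad\text{where}\quad \tau(a)=\sup_{\|f\|_X\le1}\|f^*\chi_{(a,\infty)}\|_Y,
\end{equation}
and the corresponding embedding on balls is compact. The latter property had been characterized by Kerman and Pick \cite{KP08}. Other recent results on compactness under symmetry can be found in \cite{D,OS}.

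Without symmetry compactness is lost, and the question becomes how it is lost. This is the subject of the concentration-compactness method \cite{Li,L84,L85}. Its most precise results are profile decompositions, which write a bounded sequence as a finite sum of elementary sequences plus a remainder that is small in the target space. For subcritical exponents the elementary sequences are translates of fixed functions. For the critical exponent they are translates and dilates, by the work of Solimini \cite{So}, G\'erard \cite{G} and Jaffard \cite{J}; see also \cite{BCK} for Besov and Triebel--Lizorkin spaces and \cite{AT16} for $BV$. For the embedding of $W^{1,2}(\mathbb R^2)$ into an exponential Orlicz space, dilations are no longer adequate and are replaced by logarithmic concentrations of Moser type \cite{BMM,AT14}. The same holds for $W^{m,2}(\mathbb R^{2m})$ \cite{BP}.

Each of these theorems relies on a family of rescalings adapted to the spaces in question. The abstract theory of \cite{ST,Ti} likewise starts from a group of isometries of a uniformly convex space, and the smallness of the remainder in the target space has to be verified separately. A general r.i.\ space has no scaling law and need not be reflexive or separable. It is therefore not even clear what the elementary sequences should be.

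We show that they can be taken to be translates of radial functions, and we characterize the embeddings for which such a decomposition exists. Throughout, $n\ge2$ and $m\ge1$. We treat two cases together (see Section~\ref{prel} for definitions):
\begin{itemize}
\item the \emph{inhomogeneous case}, where $\W=W^mX(\rn)$ and $L=1$;
\item the \emph{homogeneous case}, where $\W=V_0^mX(\rn)$ and $L=\infty$.
\end{itemize}
The closed unit ball of $\W$ is denoted by $\B$. Our criterion involves the operator
\[
Hf(t)=\int_t^Lf(s)s^{\frac mn-1}\dd s,\qquad t\in(0,L),
\]
which is known to govern the boundedness of Sobolev embeddings \cite{KP06}, and the set $\Sigma_J$ of measurable functions on $(0,\infty)$ that take at most $J$ values.

\begin{theorem}\label{main}
Let $X$ and $Y$ be r.i.\ spaces on $\rn$ such that $\W\hookrightarrow Y$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
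\item For every $\eps>0$ there is $J\in\N$ such that each $u\in\B$ admits points $x_1,\dots,x_J\in\rn$ and radial functions $v_1,\dots,v_J\in\B$ with
\[
\Big\|u-\sum_{j=1}^Jv_j(\cdot-x_j)\Big\|_Y\le\eps.
\]
\item For every bounded sequence $\{u_k\}$ in $\W$ and every $\eps>0$, there are $J\in\N$, points $x_k^j$, and sequences $\{v_k^j\}_k$ of radial functions bounded in $\W$ such that, along a subsequence,
\[
\limsup_{k\to\infty}\Big\|u_k-\sum_{j=1}^Jv_k^j(\cdot-x_k^j)\Big\|_Y\le\eps.
\]
\item We have
\begin{equation}\label{Q}
\lim_{J\to\infty}\ \sup_{f\ge0,\ \|f\|_X\le1}\ \inf_{h\in\Sigma_J}\|Hf-h\|_Y=0,
\end{equation}
and, in the inhomogeneous case, also \eqref{T}.
\end{enumerate}
\end{theorem}

Condition \eqref{Q} is much weaker than compactness on balls. It holds whenever $X$ and $Y$ are Orlicz spaces (Theorem~\ref{orlicz}). It also holds whenever $Y=L^\infty$, because then the functions $Hf$ are uniformly bounded. Thus Theorem~\ref{main} applies to $W^mL^{n/m,1}(\rn)\hookrightarrow L^\infty(\rn)$ and to $W^{n,1}(\rn)\hookrightarrow L^\infty(\rn)$. For the critical embeddings between Lorentz spaces, \eqref{Q} holds exactly when the target is not the optimal one (Theorem~\ref{lorentz}).

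Theorem~\ref{main} reduces the description of noncompact sequences to the radial case, which is a problem in one variable. In the simplest situation there is nothing left to describe. We then find that the conditions of \cite{M} also characterize Lions's vanishing lemma and the profile decomposition by translations.

\begin{theorem}\label{transl}
Let $X$ and $Y$ be r.i.\ spaces on $\rn$ such that $W^mX(\rn)\hookrightarrow Y$ and $L^\infty\not\subseteq X$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The embedding \eqref{radial} is compact.
\item Every bounded sequence $\{u_k\}$ in $W^mX(\rn)$ has a subsequence for which there are $\phi^j\in Y$ and $y_k^j\in\rn$, $j\in\N$, such that $|y_k^j-y_k^l|\to\infty$ for $j\ne l$, $u_k(\cdot+y_k^j)\to\phi^j$ in $L^1_{\rm loc}$, and
\[
\lim_{J\to\infty}\limsup_{k\to\infty}\Big\|u_k-\sum_{j=1}^J\phi^j(\cdot-y_k^j)\Big\|_Y=0.
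\]
\item Every bounded sequence in $W^mX(\rn)$ with $\sup_y\int_{B(y,1)}|u_k|\to0$ tends to $0$ in $Y$.
\end{enumerate}
\end{theorem}

When the fundamental function of $Y$ grows like a power, the radial pieces are dilates of a single function (Theorem~\ref{bubbles}). For the limiting embedding of $W^{m,n/m}(\rn)$ they are Moser-type concentrations (Theorem~\ref{moser}). To our knowledge, the latter decomposition was previously available for nonradial functions only when $n=2m$. We point out one limitation: our results do not include the decoupling of Sobolev norms that accompanies profile decompositions in the classical settings.

The proof has two steps. First, \eqref{Q} says that almost all of the norm of $u$ is carried by a bounded number of dyadic ranges of its \emph{values}. We convert this into a statement about spatial \emph{scales}, by showing that at suitable places removing the large values of $u$ and mollifying $u$ have nearly the same effect in $Y$. What remains is a bounded number of ranges of scales, on each of which the fundamental function of $Y$ is essentially constant. Such a range may be arbitrarily long. In the second step we show that, apart from a bounded number of scales, it is seen only near a bounded number of points, and only through the radial part of $u$ about those points.

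Several classical ideas enter the argument: Maz'ya's truncation method \cite{Ma}, Hedberg's splitting at an intermediate scale \cite{He}, and adaptive selection in the spirit of \cite{BSo}. The link between nonlinear approximation and profile decompositions comes from \cite{J,BCK}.

Section~\ref{prel} fixes notation and introduces the radial functions that we use. Section~\ref{rearr} contains one-dimensional estimates, and Section~\ref{approx} the two steps just described. Theorems~\ref{main} and~\ref{transl} are proved in Section~\ref{proofs}. Section~\ref{examples} is devoted to examples.

\section{Preliminaries}\label{prel}

\subsection{Rearrangements and r.i.\ spaces}
We follow \cite{BS}, where the facts in this subsection can be found. The nonincreasing rearrangement of $f$ is $f^*$, and $f^{**}(t)=\frac1t\int_0^tf^*$. We write $f\prec g$ if $f^{**}\le g^{**}$. The map $f\mapsto f^{**}$ is subadditive, $f^{**}$ is nonincreasing, $tf^{**}(t)$ is nondecreasing, and $\int_E|f|\le|E|f^{**}(|E|)$.

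R.i.\ spaces are Banach function spaces with the Fatou property, so Fatou's lemma holds for their norms. We use $\|\cdot\|_X$ also for the representation norm on $(0,\infty)$, and we extend functions on subintervals by zero. The fundamental function $\varphi_X(t)=\|\chi_{(0,t)}\|_X$ is nondecreasing, $\varphi_X(t)/t$ is nonincreasing, and
\[
f^{**}(t)\varphi_X(t)\le\|f\|_X.
\]
If $f\prec g$, then $\|f\|_X\le\|g\|_X$. A linear operator bounded on $L^1$ and on $L^\infty$ is bounded on every r.i.\ space; in particular, dilations are. We have $L^\infty\subseteq X$ if and only if $\varphi_X$ is bounded. Note that \eqref{T} excludes this possibility, as one sees by taking $f$ constant. It also implies $\tau(1)<\infty$, because $f^*(1)\le\|f\|_X/\varphi_X(1)$.

We write $\bigoplus f_k$ for a sum of disjointly supported copies of the functions $f_k$. For nonnegative functions on a common space,
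\begin{equation}\label{disj}
\bigoplus f_k\prec\sum f_k,
\end{equation}
since $\sum(f_k-\lambda)_+\le(\sum f_k-\lambda)_+$ for every $\lambda>0$.

\subsection{Sobolev spaces}
The space $W^mX(\rn)$ carries the norm $\sum_{l=0}^m\|\nabla^lu\|_X$. The space $V_0^mX(\rn)$ consists of the $m$ times weakly differentiable functions such that $|\nabla^mu|\in X$ and $|\{|\nabla^lu|>\lambda\}|<\infty$ for all $\lambda>0$ and $0\le l<m$. Its norm is $\|\nabla^mu\|_X$. From now on we assume that $\W\hookrightarrow Y$. The letters $C$ and $c$ stand for positive constants depending only on $n$, $m$, $X$ and $Y$.

We need the P\'olya--Szeg\H o principle in the following form \cite{BZ,CP}. If $w\in W^{1,1}_{\rm loc}(\rn)$, $|\nabla w|\in L^1+L^\infty$, and $|\{|w|>\lambda\}|<\infty$ for all $\lambda>0$, then $w^*$ is locally absolutely continuous and
\begin{equation}\label{PS}
s^{1-\frac1n}(-w^*)'(s)\prec C|\nabla w|.
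\end{equation}

\subsection{Scales and towers}
For $i\in\Z$ put
\[
t_i=2^{-ni},\qquad \varphi_i=\varphi_Y(t_i),\qquad\text{so that}\quad\varphi_i\le\varphi_{i-1}\le2^n\varphi_i.
\]
The set of \emph{scales} is $\I=\{i\in\Z:t_i\le L\}$. For $i\in\I$ let $D_i=(t_i,t_{i-1})$, except that $D_0=(1,\infty)$ in the inhomogeneous case. For $S\subseteq\I$ let $D(S)=\bigcup_{i\in\I\setminus S}D_i$. A \emph{block} is a nonempty set of the form
\[
\{i\in\I:2^k\le\varphi_i<2^{k+1}\},\qquad k\in\Z.
\]
It consists of consecutive integers and may be infinite.

Fix a radial $\eta\in C_c^\infty(B(0,2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1)$. Put $\eta_i(x)=\eta(2^ix)$ and $A_i=\{2^{-i}\le|x|<2^{1-i}\}$. A \emph{tower} is a radial function
\[
v_b=\sum_{i\in\I}b_i\eta_i,
\]
where $b=(b_i)_{i\in\I}$ is finitely supported. For any sequence $b$ we set
\[
[b]=\Big\|\sum_{i\in\I}|b_i|2^{im}\chi_{A_i}\Big\|_X.
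\]
For each order $l$ that enters the norm of $\W$,
\begin{equation}\label{tower}
\Big\|\sum_{i\in\I}|b_i|\,|\nabla^l\eta_i|\Big\|_X\le C[b];\qquad\text{in particular,}\quad\|v_b\|_\W\le C[b].
\end{equation}
For $l\ge1$ this follows from $|\nabla^l\eta_i|\le C2^{il}\chi_{A_i}$. The order $l=0$ occurs only when $\I=\{0,1,\dots\}$, and then we sum the inequalities $\|b_i\eta_i\|_X\le C2^{-im}[b]$.

Given $f\ge0$ on $(0,L)$, let
\begin{equation}\label{bf}
b_i(f)=\int_{t_{i+1}}^{t_i}f(s)s^{\frac mn-1}\dd s,\qquad V_f=\sum_{i\in\I}b_i(f)\eta_i.
\end{equation}
The operator $f\mapsto\sum b_i(f)2^{im}\chi_{A_i}$ is bounded on $L^1$ and $L^\infty$, so $[b(f)]\le C\|f\|_X$. On $B(0,2^{-i})$ we have $V_f\ge Hf(t_{i+1})$. Hence
\begin{equation}\label{HV}
Hf(t)\le V_f^*(|B(0,1)|\,t),\qquad t\in(0,L).
\end{equation}
Since $V_f$ is an increasing limit of towers, the embedding $\W\hookrightarrow Y$, \eqref{tower} and the Fatou property give
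\begin{equation}\label{Hb}
\varphi_Y(t)Hf(t)\le\|Hf\|_Y\le C\|f\|_X.
\end{equation}
In particular, $Hf$ is continuous and nonincreasing, and it tends to $0$ at $L$.

\section{One-dimensional estimates}\label{rearr}

For $u\in\B$ we write $g=|\nabla u|$ in the homogeneous case and $g=|u|+|\nabla u|$ in the inhomogeneous case. We also set
\[
a_i=2^{-i}g^{**}(t_i).
\]
Let $\kappa=0$ in the homogeneous case and $\kappa=1$ in the inhomogeneous case.

\begin{proposition}\label{dom}
Let $u\in\B$. In the inhomogeneous case, assume that $L^\infty\not\subseteq X$. Then there is $f\ge0$ with $\|f\|_X\le C$ such that
\begin{equation}\label{dom1}
u^{**}\le Hf+C\kappa\quad\text{on }(0,L).
\end{equation}
Moreover,
\begin{equation}\label{dom2}
\sum_{i\in\I,\ i\le q}a_i\le\frac C{\varphi_q}\quad\text{for every }q\in\I.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_k=|\nabla^{m-k}u|$. For $1\le k\le m$, the level sets of $w_k$ have finite measure and $|\nabla w_k|\le Cw_{k-1}$. Put
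\[
h_k(s)=s^{1-\frac1n}(-w_k^*)'(s),\qquad Rh(t)=t^{-1-\frac1n}\int_0^th(s)s^{\frac1n}\dd s.
\]
Suppose that $w_{k-1}^{**}$ is finite, as it is for $k=1$. By \eqref{PS}, $Rh_k\le h_k^{**}\le Cw_{k-1}^{**}$. Also,
\[
w_k^{**}(t)-w_k^*(t)=\frac1t\int_0^ts(-w_k^*)'(s)\dd s=t^{\frac1n}Rh_k(t),
\]
so $w_k^{**}$ is finite too. Since $-t(w_k^{**})'=w_k^{**}-w_k^*$ and $w_k^{**}(L)\le C\kappa$, we get
\[
w_k^{**}(t)\le C\kappa+\int_t^LRh_k(s)s^{\frac1n-1}\dd s.
\]
The operator $R$ is bounded on $L^1$ and $L^\infty$, so $f_0=Rh_1$ satisfies $\|f_0\|_X\le C$. Using $Rh_k\le Cw_{k-1}^{**}$ for $k\ge2$, induction and Fubini's theorem yield
\begin{equation}\label{ind}
w_k^{**}(t)\le C\kappa+C\int_t^Lf_0(s)s^{\frac kn-1}\dd s,\qquad1\le k\le m.
\end{equation}
The case $k=m$ is \eqref{dom1}.

We next show that
\begin{equation}\label{int}
\int_t^Lg^{**}(s)s^{\frac1n-1}\dd s\le\frac C{\varphi_Y(t)},\qquad t\in(0,L).
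\end{equation}
In the inhomogeneous case, the term $|u|$ of $g$ is harmless because $u^{**}(s)\le C/\varphi_Y(t)$ for $s\ge t$. So we may take $g=|\nabla u|$. If $m\ge2$, then \eqref{ind} with $k=m-1$ bounds the integral by $C\kappa+CHf_0(t)$, and \eqref{Hb} applies. If $m=1$, Fubini's theorem bounds it by
\[
Ct^{\frac1n}g^{**}(t)+CHg^*(t)\le CH\big(g^{**}(t)\chi_{(0,t)}\big)(t/2)+CHg^*(t).
\]
Here \eqref{Hb} applies again, since $g^{**}(t)\chi_{(0,t)}\prec g$. Finally, $a_i\le C\int_{t_{i+1}}^{t_i}g^{**}(s)s^{1/n-1}\dd s$, so \eqref{int} with $t=t_{q+1}$ gives \eqref{dom2}.
\end{proof}

The next proposition expresses the gain obtained when a function living at a given scale is spread over a much larger set.

\begin{proposition}\label{gain}
In the inhomogeneous case, assume \eqref{T}. There are numbers $\gamma(K)\to0$, $K\to\infty$, such that the following holds for all $u\in\B$, $q\in\I$ and $K\in\N$. First,
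\begin{equation}\label{gain1}
\sum_{i\in\I,\ i\le q}2^{-i}g^{**}(t_{i-K})\le\frac{\gamma(K)}{\varphi_q}.
\end{equation}
Second, if $e\prec\Lambda2^{-q}g$ for some $\Lambda>0$, then
\begin{equation}\label{gain2}
\|e\|_Y\le2^{nK}\varphi_q\|e\|_\infty+\Lambda\gamma(K).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{dom2}, the terms of \eqref{gain1} with $i-K\in\I$ add up to at most $C2^{-K}/\varphi_q$. Other terms occur only in the inhomogeneous case. Their sum is at most
\[
\frac{\varphi_0}{\varphi_q}\sum_{0\le i<K}\frac{2^{-i}}{\varphi_X(t_{i-K})},
\]
and the last sum tends to $0$ as $K\to\infty$ because $\varphi_X$ is unbounded.

For \eqref{gain2} we may take $\Lambda=1$. The restriction of $e^*$ to $(0,t_{q-K})$ has norm at most $2^{nK}\varphi_q\|e\|_\infty$. Let $l\in\I$ and $l<q-K$. On $(t_{l+1},t_l)$ we have, by \eqref{dom2},
\[
e^*\le2^{-q}g^{**}(t_{l+1})\le C2^{l-q}a_l\le C2^{l-q}/\varphi_l.
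\]
These intervals therefore contribute at most $C2^{-K}$ to the norm. In the homogeneous case nothing is left. In the inhomogeneous case $\|e\|_X\le2^{-q}$, so the remaining part has norm at most
\[
\sup_{q\ge0}2^{-q}\tau\big(\max\{1,t_{q-K}\}\big).
\]
This tends to $0$ as $K\to\infty$ by \eqref{T}.
\end{proof}

We will use \eqref{Q} in two other forms. For $f\ge0$, put $E_k(f)=\{2^k<Hf\le2^{k+1}\}$.

\begin{proposition}\label{forms}
Condition \eqref{Q} is equivalent to each of the following statements.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eps>0$ there is $N$ such that, for each $f\ge0$ with $\|f\|_X\le1$, some set $F$ of at most $N$ integers satisfies $\|Hf\chi_{\bigcup_{k\notin F}E_k(f)}\|_Y\le\eps$.
\item For every $\eps>0$ there is $N$ such that, for each $f\ge0$ with $\|f\|_X\le1$, some union $S$ of at most $N$ blocks satisfies $\|Hf\chi_{D(S)}\|_Y\le\eps$.
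\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). On each $E_k(f)$ with $k\in F$, a function with $M$ values approximates $Hf$ with relative error $1/M$. By \eqref{Hb}, the resulting element of $\Sigma_{NM+1}$ is within $\eps+C/M$ of $Hf$. This proves \eqref{Q}.

Assume \eqref{Q}. Let $\|Hf-h\|_Y\le\eps$ with $h\in\Sigma_J$, and let $\lambda_j$ be the nonzero values of $|h|$. Outside the sets $G_j=\{\lambda_j/2\le Hf\le2\lambda_j\}$ we have $Hf\le2|Hf-h|$. Let $s_j=|\{Hf\ge\lambda_j/2\}|$, and disregard those $j$ with $s_j=0$. Then $G_j\subseteq(0,s_j]$ and $\lambda_j\varphi_Y(s_j)\le C$. Let $S$ be the union of the blocks that contain an index $i$ with
\[
\frac\eps J\varphi_Y(s_j)\le\varphi_i\le\varphi_Y(s_j)\quad\text{for some }j.
\]
Their number is bounded in terms of $J$ and $\eps$. The set $G_j\cap D(S)$ lies in an interval $(0,t)$ with $\varphi_Y(t)\le2^n\eps\varphi_Y(s_j)/J$. Hence $\|Hf\chi_{D(S)}\|_Y\le C\eps$, which gives (b).

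Assume (b), and consider a block of $S$ on which $2^k\le\varphi_i<2^{k+1}$. Let $G$ be the union of the sets $D_i\cap(0,L)$ over this block. Then $\|\chi_G\|_Y\le C2^k$, and $Hf\le C2^{-k}$ on $G$ by \eqref{Hb}. The part of $G$ where $Hf\le2^{-k}\eps/N$ contributes at most $C\eps/N$ to the norm. The rest of $G$ meets a number of sets $E_l(f)$ that is bounded in terms of $N$ and $\eps$. This proves (a).
\end{proof}

\section{Approximation by towers}\label{approx}

In this section we assume \eqref{T} in the inhomogeneous case. Let $\T_J$ be the set of all sums of at most $J$ translates of towers $v_b$, where each $b$ is supported in a single block and satisfies $[b]\le J$. Clearly $\T_J+\T_{J'}\subseteq\T_{J+J'}$.

Fix $\rho\in C_c^\infty(\{1/2<|x|<1\})$ with $\int\rho=1$ and $\int x^\beta\rho=0$ for $1\le|\beta|<m$. Such a function exists because the monomials are linearly independent on every open set. For $i\in\I$ define
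\[
P_iu=2^{ni}\rho(2^i\cdot)*u,\qquad\Delta_iu=P_iu-P_{i-1}u,
\]
with $P_{-1}=0$ in the inhomogeneous case. For $u\in\B$ put
\[
\alpha_i(x)=\frac{2^{-i}}{|B(x,2^{2-i})|}\int_{B(x,2^{2-i})}g.
\]
Then
\begin{equation}\label{al}
\alpha_i\le Ca_i,\qquad\alpha_i\prec2^{-i}g,\qquad\sum_{i\ge p}\alpha_i\prec2^{1-p}g.
\end{equation}
The Poincar\'e inequality on balls gives
\begin{equation}\label{loc}
|\Delta_iu(y)|+2^{-i}|\nabla\Delta_iu(y)|\le C\alpha_i(x)\qquad\text{if }|x-y|\le2^{1-i}.
\end{equation}
For $i=0$ in the inhomogeneous case one uses $|u|\le g$ instead. Furthermore, for every $y\in\rn$,
\begin{equation}\label{coef}
\big[(\Delta_iu(y))_{i\in\I}\big]\le C.
\end{equation}
Indeed, the kernel of $\Delta_i$ is supported in the annulus $\tilde A_i=\{2^{-i-1}<|x|<2^{1-i}\}$ and annihilates polynomials of degree less than $m$. The annulus is connected, so the Poincar\'e inequality of order $m$ \cite[Section~1.1.11]{Ma} shows that $2^{im}|\Delta_iu(y)|$ is at most $C$ times the mean of $|\nabla^mu|$ over $y+\tilde A_i$. The operator that assigns to $A_i$ the mean of a function over $y+\tilde A_i$ is bounded on $L^1$ and $L^\infty$. This proves \eqref{coef}, apart from the term $|P_0u(y)|\le C$ in the inhomogeneous case, which is harmless.

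\subsection{From values to scales}

\begin{proposition}\label{scales}
Assume \eqref{Q}. For every $\eps>0$ there is $N$ such that each $u\in\B$ satisfies
\[
\Big\|u-\sum_{i\in S'}\Delta_iu\Big\|_Y\le\eps,
\]
where $S'$ is a disjoint union of at most $N$ finite intervals of integers, each contained in a block.
\end{proposition}

\begin{proof}
We first observe that for every $\delta>0$ there is $N(\delta)$ such that each $u\in\B$ admits a union $S_\delta$ of at most $N(\delta)$ blocks with
\begin{equation}\label{Sd}
\|u^{**}\chi_{D(S_\delta)}\|_Y\le\delta,
\end{equation}
and with $0\in S_\delta$ in the inhomogeneous case. This follows from \eqref{dom1} and Proposition~\ref{forms}(b). To deal with the constant in \eqref{dom1} in the inhomogeneous case, we add the block of $0$ and the finitely many blocks that meet $\{i:\varphi_i\ge c\delta\}$.

Since $u^*(\infty)=0$, we can choose nested sets $\Omega_i$, $i\in\I$, with $|\Omega_i|=t_i$ and
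\[
\{|u|>u^*(t_i)\}\subseteq\Omega_i\subseteq\{|u|\ge u^*(t_i)\}.
\]
Put $T_iu=u\chi_{\rn\setminus\Omega_i}$. Put also $T_\infty u=u$ and $T_{-\infty}u=0$, and $T_{-1}u=0$ in the inhomogeneous case. The functions $T_iu-T_{i-1}u$ have disjoint supports, add up to $u$, and are equimeasurable with $u^*\chi_{D_i}$.

We claim that, for all $i\in\I$ and $K\in\N$,
\begin{equation}\label{cut}
\|P_iu-T_iu\|_Y\le C2^{nK}\varphi_iu^{**}(t_i)+C\gamma(K).
\end{equation}
Both functions are bounded by $Cu^{**}(t_i)$. This takes care of the set $\Omega_i$. Outside $\Omega_i$,
\[
|P_iu-T_iu|=|P_iu-u|\le C\sum_{l>i}\alpha_l
\]
by \eqref{loc}. So \eqref{cut} follows from \eqref{al} and \eqref{gain2}.

Let $N_1=N(\eps)$. By \eqref{cut}, there is $\delta>0$, independent of $u$ and $i$, such that
\begin{equation}\label{good}
\varphi_iu^{**}(t_i)\le2^n\delta\quad\Longrightarrow\quad\|P_iu-T_iu\|_Y\le\eps/N_1.
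\end{equation}
If $l\in\I\setminus S_\delta$, then \eqref{Sd} gives $u^{**}(t_{l-1})\varphi_l\le\delta$, because $|D_l|\ge t_l$. Hence the hypothesis of \eqref{good} holds for both $i=l-1$ and $i=l$.

Split $S_\eps\cup S_\delta$ into maximal intervals of integers, and let $S$ be the union of those that meet $S_\eps$. There are at most $N_1$ such intervals, and $S$ is a union of at most $N_1+N(\delta)$ blocks. Denoting the intervals by $[p,q]$, with infinite endpoints allowed, we have
\[
\Big\|u-\sum_{[p,q]}(T_qu-T_{p-1}u)\Big\|_Y=\|u^*\chi_{D(S)}\|_Y\le\eps.
\]
By maximality, $q+1\notin S_\delta$ and $p-1\notin S_\delta$. So at each finite endpoint we may replace $T$ by $P$ at a cost of at most $\eps/N_1$. (In the inhomogeneous case, $P_{-1}=T_{-1}=0$.)

If $q=\infty$, some block is unbounded above, and so $\varphi_Y(0^+)>0$. Then $\sum_{i\in\I}a_i<\infty$ by \eqref{dom2}, whence $\|u-P_iu\|_\infty\to0$ as $i\to\infty$. By \eqref{al} and \eqref{gain2}, also $\|u-P_iu\|_Y\to0$. If $p=-\infty$, then $\varphi_Y$ is bounded, and $\|P_iu\|_Y\le Cu^{**}(t_i)\to0$ as $i\to-\infty$. In either case we can move the endpoint to a finite place, depending on $u$, and replace $T$ by $P$ at the same cost.

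Since $P_qu-P_{p-1}u=\sum_{i=p}^q\Delta_iu$, we obtain the assertion with $3\eps$ in place of $\eps$.
\end{proof}

\subsection{One scale and one block}
The next two propositions do not need \eqref{Q}.

\begin{proposition}\label{single}
For every $\eps>0$ there is $J$ such that $\dist_Y(\Delta_iu,\T_J)\le\eps$ for all $u\in\B$ and $i\in\I$.
\end{proposition}

\begin{proof}
Write $F=\Delta_iu$. For a large $K$, let $\Gamma=2^{-i-2K}\Z^n$ and $\lambda=2^{-nK}/\int\eta$. Comparing a Riemann sum with the integral, we get
\[
\sum_{y\in\Gamma}\lambda\eta_{i+K}(x-y)=1+O(2^{-K})
\]
uniformly in $x$. By \eqref{loc},
\[
\Big|F(x)-\sum_{y\in\Gamma}\lambda F(y)\eta_{i+K}(x-y)\Big|\le C2^{-K}\alpha_i(x).
\]
Let $v$ be the part of this sum that corresponds to
\[
\Gamma'=\{y\in\Gamma:|F(y)|>2^{-K}/\varphi_i\}.
\]
Since $\alpha_i\le C/\varphi_i$ by \eqref{dom2}, we have
\[
|F-v|\le C\alpha_i\qquad\text{and}\qquad\|F-v\|_\infty\le C2^{-K}/\varphi_i.
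\]
By \eqref{gain2}, $\|F-v\|_Y\le C2^{nK_0-K}+C\gamma(K_0)$ for every $K_0$. We choose first $K_0$ and then $K$ so that this is at most $\eps$.

Each term of $v$ is a translate of a tower with one nonzero coefficient, and $[b]\le C2^{Km}$ for it by \eqref{coef}. It remains to count the terms. By \eqref{loc}, $\alpha_i>c2^{-K}/\varphi_i$ on the lattice cube centered at any $y\in\Gamma'$. Choose $K'$ with $\gamma(K')\le c2^{-K}$. By \eqref{al} and \eqref{gain1}, $\alpha_i^*(t_{i-K'})\le c2^{-K}/\varphi_i$. Hence
\[
\#\Gamma'\le t_{i-K'}/t_{i+2K}=2^{n(K'+2K)}.\qedhere
\]
\end{proof}

The point of the following proposition is that $J$ does not depend on $q-p$.

\begin{proposition}\label{block}
For every $\eps>0$ there is $J$ such that
\[
\dist_Y\Big(\sum_{i=p}^q\Delta_iu,\T_J\Big)\le\eps
\]
for all $u\in\B$ and all integers $p\le q$ lying in the same block.
\end{proposition}

\begin{proof}
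Write $\varphi=\varphi_p$, so that $\varphi\le2\varphi_q$. Let $\delta\in(0,1)$; it will be chosen at the end.

\emph{Choice of the centers.} Call a pair $(x,l)$, with $p\le l\le q$, \emph{heavy} if
\[
\sum_{i=l}^q\alpha_i(x)>\delta/\varphi,
\]
and associate with it the ball $B(x,2^{2-l})$. Suppose that there are $M=2^{nK}$ heavy pairs $(x_j,l_j)$ with disjoint balls. For each $i$, the balls $B(x_j,2^{2-i})$ with $l_j\le i$ are disjoint, so
\[
\sum_{j:\,l_j\le i}\alpha_i(x_j)\le CM2^{-i}g^{**}(t_{i-K}).
\]
Summing over $i$ and using \eqref{gain1}, we obtain $\delta<C\gamma(K)$. Fix $K=K(\delta)$ for which this is false, and the corresponding $M$.

We now select heavy pairs $(x_1,l_1),(x_2,l_2),\dots$ one at a time. At each step we take, among the heavy pairs whose balls are disjoint from the balls already selected, one with the largest $l$. The process stops after fewer than $M$ steps. The ball of any heavy pair $(x,l)$ meets a selected ball with $l_j\ge l$, and then $|x-x_j|<2^{3-l}$. Put $d(x)=\min_j|x-x_j|$, with $d=\infty$ if nothing was selected. It follows that
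\begin{equation}\label{far}
\sum_{p\le i\le q,\ 2^{3-i}\le d(x)}\alpha_i(x)\le\delta/\varphi\qquad\text{for every }x\in\rn.
\end{equation}

\emph{Construction of the towers.} Let
\[
G=\{i\in[p,q]:a_i\le\delta/(M\varphi)\}.
\]
By \eqref{dom2}, at most $CM/\delta$ indices of $[p,q]$ lie outside $G$. Put $d_1=\infty$ and $d_j=\min_{k<j}|x_j-x_k|$. Call $j$ \emph{active} at the scale $i$ if $d_j\ge2^{-i}$. Define
\[
v(x)=\sum_{i\in G}\ \sum_{j\text{ active at }i}\Delta_iu(x_j)\,\eta_i(x-x_j).
\]
For fixed $j$, the sum over $i$ is a tower centered at $x_j$, and $[b]\le C$ for it by \eqref{coef}. The error is $e=\sum_{i\in G}e_i$, where
\[
e_i(x)=\Delta_iu(x)-\sum_{j\text{ active at }i}\Delta_iu(x_j)\,\eta_i(x-x_j).
\]
The points active at the scale $i$ are $2^{-i}$-separated, so at most $5^n$ terms of the last sum are nonzero at $x$. By \eqref{loc} and \eqref{al},
\begin{equation}\label{ei}
|e_i|\le C\alpha_i\qquad\text{and}\qquad e\prec C2^{-p}g.
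\end{equation}

\emph{Uniform estimate of the error.} Fix $x$ and divide $G$ into three parts.

The scales with $2^{3-i}\le d(x)$ contribute at most $C\delta/\varphi$ to $|e(x)|$, by \eqref{far} and \eqref{ei}.

Next, consider the remaining scales for which $2^{-i-2}<|x-x_j|<2^{3-i}$ for some $j$. There are at most $5M$ of them. Each contributes at most $Ca_i\le C\delta/(M\varphi)$.

For any other $i\in G$, the set of those $j$ with $|x-x_j|\le2^{-i-2}$ is nonempty, and all the other centers are at distance at least $2^{3-i}$ from $x$. The least element $j(i)$ of this set is therefore active, and its other elements are not. Since $\eta_i(x-x_{j(i)})=1$, we get
\[
|e_i(x)|=|\Delta_iu(x)-\Delta_iu(x_{j(i)})|\le Ca_i2^i|x-x_{j(i)}|.
\]
The total contribution of these scales is at most
\[
\frac{C\delta}{M\varphi}\sum_j\ \sum_{i:\,2^i|x-x_j|\le1}2^i|x-x_j|\le\frac{C\delta}\varphi.
\]

Thus $\|e\|_\infty\le C\delta/\varphi$. By \eqref{ei} and \eqref{gain2}, $\|e\|_Y\le C2^{nK_0}\delta+C\gamma(K_0)$ for every $K_0$. Choose $K_0$, and then $\delta$, so that this is at most $\eps/2$. Finally, apply Proposition~\ref{single} to each of the at most $CM/\delta$ functions $\Delta_iu$ with $i\in[p,q]\setminus G$, with errors adding up to at most $\eps/2$.
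\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{transl}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
A radial function of norm at most $J$ is the sum of $J$ equal radial functions from $\B$. We use this without further comment.

Clearly (1) implies (2). If (1) fails for some $\eps$, choose $u_k\in\B$ that has no approximation as in (1) with $J=k$. Then (2) fails for this sequence and $\eps/2$. So (1) and (2) are equivalent.

\emph{Sufficiency.} Assume (3). Apply Proposition~\ref{scales} with $\eps/2$, and then Proposition~\ref{block} with $\eps/(2N)$ to each of the intervals. We obtain
\begin{equation}\label{strong}
\lim_{J\to\infty}\ \sup_{u\in\B}\ \dist_Y(u,\T_J)=0.
\end{equation}
In view of \eqref{tower}, this implies (1).

\emph{Necessity.} Assume (1). We first show that $L^\infty\not\subseteq X$ in the inhomogeneous case. Otherwise $u(x)=\sin(x\cdot e_1)$ belongs to $\W$. Let $v$ be any finite sum of translates of radial functions from $\W$, and let $\psi\in C_c^\infty(B(0,1))$ be nonnegative with $\int\psi=1$. If $w\in\W$ is radial about some point, then $|\partial_1w|=O(R^{-1})|\nabla w|$ on $B(Re_2,1)$ as $R\to\infty$, and the integrals of $|\nabla w|$ over unit balls are bounded. Hence
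\[
C\|u-v\|_Y\ge\Big|\int(u-v)\,\partial_1\psi(\cdot-Re_2)\Big|\ge\cos1-o(1).
\]
This contradicts (1). It follows that in both cases
\begin{equation}\label{decay}
\lim_{t\to\infty}\ \sup_{v\in\B}|\nabla v|^{**}(t)=0.
\end{equation}
Indeed, $|\nabla v|^{**}\le1/\varphi_X$ in the inhomogeneous case, and we can use \eqref{dom2} in the homogeneous one.

Fix $\eps$, and let $J$ be as in (1). We claim the following.

\smallskip
\noindent$(\ast)$ \emph{Let $w_k$ be finitely many functions from $C_c^\infty(\rn)$ with $\|\bigoplus w_k\|_\W\le1$, and suppose that $w_k\ge h_k>0$ on a set of measure $s_k$. Then there is a set $F$ of at most $J$ indices such that}
\[
\Big\|\bigoplus_{k\notin F}h_k\chi_{(0,s_k)}\Big\|_Y\le8\eps.
\]

Let all the $w_k$ be supported in $B(0,r)$. For a large $R$, apply (1) to $u=\sum_kw_k(\cdot-kRe_1)$, and write $v=\sum_jv_j(\cdot-x_j)$. Let $F$ be the set of those $k$ for which $|x_j-kRe_1|<R/2$ for some $j$. Then $\#F\le J$.

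Let $k\notin F$ and $B=B(kRe_1,2r)$. By rotating $B$ about $x_j$, we obtain $\nu$ disjoint copies of it, where $\nu\to\infty$ as $R\to\infty$. So the mean of $|\nabla v_j(\cdot-x_j)|$ over $B$ is at most $|\nabla v_j|^{**}(\nu|B|)$. By \eqref{decay} and the Poincar\'e inequality, if $R$ is large, there is a constant $\lambda_k$ such that $|v-\lambda_k|\le h_k/4$ on $B$ outside a set of measure $s_k/2$. The ball $B$ contains a set of measure $s_k$ on which $u\ge h_k$, and another one on which $u=0$. We use the first if $\lambda_k\le h_k/2$ and the second otherwise. In either case, $|u-v|\ge h_k/4$ on a subset of $B$ of measure $s_k/2$. This proves $(\ast)$.

We now prove \eqref{T} in the inhomogeneous case. Let $\|f\|_X\le1$, and let $w_k=f^*(k)\eta$ for those $k\in\{1,\dots,N\}$ with $f^*(k)>0$. Then $\|\bigoplus w_k\|_\W\le C$. By $(\ast)$ and the monotonicity of $f^*$, we get $\|f^*\chi_{(J+1,N+1)}\|_Y\le C\eps$. Letting $N\to\infty$ gives $\tau(J+1)\le C\eps$.

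It remains to prove \eqref{Q}. Let $f\ge0$ and $\|f\|_X\le1$. For each $k$ with $E_k(f)\ne\emptyset$, put
\[
b_i^k=\big|[Hf(t_i),Hf(t_{i+1})]\cap[2^{k-1},2^k]\big|,\qquad w_k=\sum_{i\in\I}b_i^k\eta_i.
\]
These are towers, and $\sum_kb_i^k\le b_i(f)$. By \eqref{disj} and \eqref{tower}, every finite family of them satisfies $\|\bigoplus w_k\|_\W\le C$. Let $i_k$ be the least $i\in\I$ with $Hf(t_{i+1})>2^k$. Then $w_k=2^{k-1}$ on $B(0,2^{-i_k})$, and $E_k(f)\subseteq(0,t_{i_k})$. Thus $(\ast)$ yields, for every $N$, a set $F_N$ of at most $J$ integers such that
\[
\big\|Hf\chi_{\bigcup_{|k|\le N,\ k\notin F_N}E_k(f)}\big\|_Y\le C\eps.
\]
Along a subsequence, $\chi_{F_N}$ converges pointwise to $\chi_F$ for some $F$ with $\#F\le J$. Fatou's lemma now gives statement (a) of Proposition~\ref{forms}, and so \eqref{Q} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transl}]
Here we are in the inhomogeneous case.

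Assume (1). Then \eqref{T} holds by \cite[Theorem~1.1]{M}. The towers with $[b]\le J$ form a totally bounded subset of $Y$, for each $J$. Since towers are bounded functions, for every $\eps>0$ there is $A$ such that $\|(|v_b|-A)_+\|_Y\le\eps$ whenever $[b]\le1$. By \eqref{HV} and the Fatou property, $\|(Hf-CA)_+\|_Y\le C\eps$ for all $f\ge0$ with $\|f\|_X\le1$. The truncation $\min\{Hf,CA\}$ is within $CA/J$ of an element of $\Sigma_{J+1}$, uniformly on $(0,1)$. So \eqref{Q} holds, and hence so does \eqref{strong}.

By total boundedness again, for every $\nu\in\N$ the functions $u_k$ are within $1/\nu$ of sums of a fixed number of translates of functions from a finite subset of $C_c^\infty(\rn)$. We pass to a diagonal subsequence along which, for each $\nu$, these functions eventually do not depend on $k$, and the difference of any two sequences of centers either converges or tends to infinity. Call two sequences of centers equivalent if their difference converges, and choose representatives $\{y_k^j\}_k$ of the equivalence classes. If there are only finitely many classes, add further mutually diverging sequences. By Rellich's theorem, we may also assume that $u_k(\cdot+y_k^j)\to\phi^j$ in $L^1_{\rm loc}$ and a.e., for each $j$.

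Fix $\nu$. After merging equivalent terms, we find for every sufficiently large $J$ functions $\psi^1,\dots,\psi^J\in C_c^\infty(\rn)$, some of them possibly zero, such that
\[
r_k=u_k-\sum_{j\le J}\psi^j(\cdot-y_k^j)\qquad\text{satisfies}\qquad\limsup_k\|r_k\|_Y\le1/\nu.
\]
We have $r_k(\cdot+y_k^j)\to\phi^j-\psi^j$ a.e. For fixed $R$, the balls $B(y_k^j,R)$, $j\le J$, are eventually disjoint. So Fatou's lemma gives
\[
\Big\|\bigoplus_{j\le J}(\phi^j-\psi^j)\Big\|_Y\le1/\nu.
\]
As $\nu$ is arbitrary, each $\phi^j$ lies in the closure of $C_c^\infty(\rn)$ in $Y$. The translates $(\phi^j-\psi^j)(\cdot-y_k^j)$ are therefore disjointly supported up to errors tending to $0$ in $Y$. Consequently,
\[
\limsup_k\Big\|u_k-\sum_{j\le J}\phi^j(\cdot-y_k^j)\Big\|_Y\le2/\nu
\]
for all large $J$. This is (2).

Statement (2) implies (3), because all the $\phi^j$ then vanish, for every subsequence.

Finally, assume (3), and let $\{u_k\}$ be bounded in $W^m_RX(\rn)$. We may assume that it converges in $L^1_{\rm loc}$. Rotating the ball $B(y,1)$ about the origin and using that $\varphi_X$ is unbounded, we see that $\sup_k\int_{B(y,1)}|u_k|\to0$ as $|y|\to\infty$. Hence $\sup_y\int_{B(y,1)}|u_k-u_l|\to0$ as $k,l\to\infty$. By (3), $\{u_k\}$ is a Cauchy sequence in $Y$.
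\end{proof}

\section{Examples}\label{examples}

\subsection{Orlicz and Lorentz spaces}
For Orlicz spaces, the only possible obstruction is \eqref{T}. The dilation argument below is the one that turns norm inequalities into modular ones (cf.~\cite{C}).

\begin{theorem}\label{orlicz}
Let $X=L^\Phi$ and $Y=L^\Psi$, where $\Phi$ and $\Psi$ are arbitrary Young functions such that $\W\hookrightarrow Y$. Then \eqref{Q} holds. Thus statement \textup{(1)} of Theorem~\ref{main} is always true in the homogeneous case, and it is equivalent to \eqref{T} in the inhomogeneous case.
\end{theorem}

\begin{proof}
Let $f\ge0$ and $\int\Phi(f)\le1$. Write $E_k=E_k(f)$ and $f_k=f\chi_{E_{k-1}}$. Then $Hf_k=2^{k-1}$ on $E_k$. Choose numbers $\mu_k>0$ with
\[
\mu_k\ge\int\Phi(f_k)\qquad\text{and}\qquad\sum_k\mu_k\le C.
\]
In the inhomogeneous case we consider only $k\ge0$ and also require that $\mu_k\ge|\{Hf>2^{k-1}\}|$. This is possible because $\|Hf\|_{L^1(0,1)}\le C$.

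The function $f_k(\mu_k\cdot)$ is supported in $(0,L)$ and has norm at most $1$ in $L^\Phi$. Its image under $H$ is $\mu_k^{-m/n}(Hf_k)(\mu_k\cdot)$. By \eqref{Hb},
\[
|E_k|\,\Psi\big(c2^k\mu_k^{-m/n}\big)\le\mu_k.
\]
At most $C/\delta$ of the numbers $\mu_k$ exceed a given $\delta\in(0,1)$. Summing over the other $k$, we see that the restriction of $Hf$ to the union of the corresponding sets $E_k$ has norm at most $C\delta^{m/n}$. In the inhomogeneous case, the sets $E_k$ with $2^k\le\delta$ contribute at most $C\delta$, and the number of the remaining negative $k$ depends only on $\delta$. This is statement (a) of Proposition~\ref{forms}.
\end{proof}

\begin{theorem}\label{lorentz}
Let $m<n$, and let either $1<p<n/m$ and $1\le q\le\infty$, or $p=q=1$. Let $X=L^{p,q}$ and $Y=L^{p^*,s}$, where $p^*=np/(n-mp)$ and $q\le s\le\infty$. In both the homogeneous and the inhomogeneous case, statement \textup{(1)} of Theorem~\ref{main} holds if and only if $q<s$.
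\end{theorem}

\begin{proof}
The embedding $\W\hookrightarrow L^{p^*,q}$ is classical, and \eqref{T} holds because $p<p^*$. For $\sigma_i\ge0$, the norm of $\sum\sigma_i\chi_{D_i\cap(0,L)}$ in $L^{p^*,s}$ is equivalent to the $\ell^s$ norm of $(\sigma_it_i^{1/p^*})$, taken over the $i$ with $t_i<L$. The same is true for $L^{p,q}$ with the corresponding exponents.

If $\|f\|_X\le1$, the sequence $(Hf(t_i)t_i^{1/p^*})$ is therefore bounded in $\ell^q$. Deleting its $N$ largest terms leaves a sequence of $\ell^s$ norm at most $CN^{1/s-1/q}$. So statement (b) of Proposition~\ref{forms} holds if $q<s$.

If $q=s$, take $f=M^{-1/q}\sum_{i=1}^Mt_i^{-1/p}\chi_{D_i}$. Then $\|f\|_X\le C$, and $Hf\ge cM^{-1/q}t_i^{-1/p^*}$ on $D_{i+1}$ for $1\le i\le M$. The blocks have bounded length, so (b) fails when $M\to\infty$.
\end{proof}

\subsection{The shape of the radial pieces}
By \eqref{strong}, the radial functions in Theorem~\ref{main} can be taken to be towers supported in single blocks. Their shape is thus determined by the length of the blocks. Blocks of bounded length lead to decompositions of the type found by Solimini and G\'erard.

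\begin{theorem}\label{bubbles}
Assume that $\W\hookrightarrow Y$ and that there is $\Lambda>1$ such that $\varphi_Y(\Lambda t)\ge2\varphi_Y(t)$ for all $t\in(0,L)$. If the statements of Theorem~\ref{main} hold, then the functions $v_j$ in \textup{(1)} can be taken to be multiples of dilates of $\eta$. Moreover, for every bounded sequence $\{u_k\}$ in $\W$ and every $\eps>0$, there are a subsequence, finitely many $\phi^j\in C_c^\infty(\rn)$, points $x_k^j$ and radii $r_k^j>0$ such that
\[
\limsup_{k\to\infty}\Big\|u_k-\sum_j\frac1{\varphi_Y((r_k^j)^n)}\,\phi^j\Big(\frac{\cdot-x_k^j}{r_k^j}\Big)\Big\|_Y\le\eps
\]
and
\[
\frac{r_k^j}{r_k^l}+\frac{r_k^l}{r_k^j}+\frac{|x_k^j-x_k^l|}{r_k^j}\to\infty\qquad\text{for }j\ne l.
\]
\end{theorem}

\begin{proof}
If $2^{nK}\ge\Lambda$, every block has at most $K$ elements. So the first assertion follows from \eqref{strong}. Each term $\lambda\eta((\cdot-x)/r)$ from $\B$ satisfies $|\lambda|\varphi_Y(r^n)\le C$.

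Pass to a subsequence along which the last quantity in the statement, for each pair of terms, is either bounded or tends to infinity. Boundedness is an equivalence relation. In each class, rescale all the terms by the center, the radius and the factor $\varphi_Y(r^n)$ of one representative. Along a further subsequence, their sum converges uniformly, with supports in a fixed ball, to some $\phi^j\in C_c^\infty(\rn)$. After undoing the rescaling, the difference tends to $0$ in $Y$.
\end{proof}

For exponential targets the blocks are arbitrarily long, and the towers become Moser-type concentrations. For $n=2m$, more precise versions of the next theorem, with orthogonality and energy identities, were proved in \cite{BMM,BP}.

\begin{theorem}\label{moser}
Let $m<n$, $p=n/m$ and $p'=n/(n-m)$. Let $\Psi$ be a Young function equivalent to $\exp(t^{p'})$ near infinity and to $t^r$, for some $r\in(p,\infty)$, near zero. For every bounded sequence $\{u_k\}$ in $W^{m,p}(\rn)$ and every $\eps>0$, there are a subsequence and finite sums such that
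\[
\limsup_{k\to\infty}\Big\|u_k-\sum_j\phi^j(\cdot-y_k^j)-\sum_j(\beta_k^j)^{\frac1{p'}}\,\psi^j\Big(\frac{-\log|\cdot-x_k^j|}{\beta_k^j}\Big)\Big\|_{L^\Psi}\le\eps.
\]
Here $\phi^j\in C_c^\infty(\rn)$ and $\beta_k^j\to\infty$. Each $\psi^j$ is absolutely continuous and vanishes on $(-\infty,0]$, and its derivative belongs to $L^p$ and is compactly supported in $(0,\infty)$.
\end{theorem}

\begin{proof}
Let $X=L^p$ and $Y=L^\Psi$. If $\|f\|_p\le1$, then $f^*\chi_{(a,\infty)}$ is uniformly small in $L^r\cap L^\infty$ for large $a$, so \eqref{T} holds. The embedding $W^{m,p}(\rn)\hookrightarrow L^\Psi$ is the classical one of Trudinger and Strichartz \cite{Str} combined with \eqref{T}. By Theorem~\ref{orlicz}, we have \eqref{strong}. It suffices to examine one sequence of towers $v_k=\sum_ib_{k,i}\eta_i$ with $[b_k]\le J$, each supported in a block.

Here $[b]$ is a constant multiple of $\|b\|_{\ell^p}$, and $\varphi_i$ is equivalent to $(1+i)^{-1/p'}$. So $b_k$ is supported in $\{i:\beta_k\le1+i\le C\beta_k\}$ for some $\beta_k\ge1$. If $\{\beta_k\}$ has a bounded subsequence, then a subsequence of $\{v_k\}$ converges to a function from $C_c^\infty(\rn)$.

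Suppose that $\beta_k\to\infty$. Let $\psi_k$ be the piecewise affine function with the nodes and values
\[
\psi_k\Big(\frac{i\log2}{\beta_k}\Big)=\beta_k^{-\frac1{p'}}\sum_{l\le i}b_{k,l},\qquad i\in\Z.
\]
Then $\|\psi_k'\|_p\le CJ$, and for large $k$ the derivatives $\psi_k'$ are supported in a fixed interval $[s_0,s_1]\subset(0,\infty)$. Along a subsequence, $\psi_k$ converges uniformly to a function $\psi$ with the required properties. On $A_i$ we have
\[
\Big|v_k(x)-\beta_k^{\frac1{p'}}\psi_k\Big(\frac{-\log|x|}{\beta_k}\Big)\Big|\le|b_{k,i}|\le CJ.
\]
Hence the difference between $v_k$ and $\beta_k^{1/p'}\psi(-\log|\cdot|/\beta_k)$ is $o(\beta_k^{1/p'})$ uniformly. It is supported in $\{|x|\le e^{-s_0\beta_k}\}$, and the characteristic function of this ball has norm $O(\beta_k^{-1/p'})$ in $L^\Psi$. The difference therefore tends to $0$ in $L^\Psi$.
\end{proof}

\end{document}
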